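\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Zz}{{\mathcal Z}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\m}{{\bf m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inn}{{\rm in}}
\newcommand{\uw}{\underline{w}}
\newcommand{\infspec}{{\rm inf\ spec\ }}


\begin{document}

\title{\bf On the ordering of energy levels of many-electron atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

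\begin{abstract}
We consider the full Pauli Hamiltonian of $N$ electrons and a nucleus of
charge $Z$ in a homogeneous magnetic field $B$. For $N\le Z+1$ and
$B\ge CNZ^2$, with a universal constant $C$, we prove that the ground state
is unique and has angular momentum exactly $N(N-1)/2$. With probability close
to one there is one electron in each of the first $N$ orbitals of the lowest
Landau band. The energies of all other angular momentum sectors are separated
from the ground state energy by a quantitative gap. For heavy atoms the
result extends to negative ions with $N\le\lambda_0Z$, for any $\lambda_0<2$.
\end{abstract}

\section{Introduction}

An atom in a homogeneous magnetic field is invariant under rotations about
the field axis, and one may ask in which sector of angular momentum its
ground state lies. For strong fields there is an accepted answer. The spins
are aligned, and the electrons occupy the Landau orbitals $m=0,1,\dots,N-1$,
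one each. This rule takes the place of the periodic table. We derive it from
the many-body Schr\"odinger equation.

The Hamiltonian acts on $\bigwedge^NL^2(\R^3;{\mathbb C}^2)$ as
\begin{equation}
H=\sum_{j=1}^N\Big(T_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},
\qquad T=-\Delta-BL_z+\frac{B^2}4r^2-B\sigma_z .
\end{equation}
Here $x=(\zeta,z)$, and $\zeta\in\R^2$ has polar coordinates $(r,\varphi)$.
The lowest Landau band is spanned by the functions $\phi_m(\zeta)f(z)$ with
$\sigma_z=1$, where $\phi_m\propto r^me^{im\varphi}e^{-Br^2/4}$, $m\ge0$, is
normalized. Let $H_M$ be the restriction of $H$ to total orbital angular
momentum $M$, and put
\[
E_M=\infspec H_M,\qquad M_0=N(N-1)/2 .
\]
The closest earlier results are the following.

\begin{enumerate}
\item[(i)] For $N=1$ the ground state has $M=0$ \cite{AHS81,GS95}. Baumgartner
and Seiringer \cite{BS00} showed that the one-particle energies are
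non-decreasing and concave in $M\ge0$, also if the nucleus is screened by an
axially symmetric charge cloud.
\item[(ii)] Hainzl and Seiringer \cite{HS01} proved the filling rule, for large
$B/Z^3$, in a reduced Hartree--Fock theory on the lowest band. That theory is
a discrete version of the density matrix theory of Lieb, Solovej and Yngvason
\cite{LSY94}. Both give the quantum energy to leading order as $Z\to\infty$.
\item[(iii)] For fixed $N,Z$ and $B\to\infty$, the leading term of the energy
is that of one-dimensional bosons with delta interactions \cite{BSY00}. It
does not distinguish between the sectors $M\ge M_0$. Brummelhuis and Duclos
\cite{BD06} derived effective Hamiltonians at fixed $M$, including the
logarithmic transverse potentials that appear at the next order.
\item[(iv)] Hartree--Fock computations support the rule for $Z\le10$
\cite{IS00}.
\end{enumerate}

We are not aware of a proof of the rule for the many-body Hamiltonian. Energy
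asymptotics do not decide it. For $N=Z$ and $B\sim Z^3$ the energy is of
order $Z^3$, whereas neighboring sectors should differ only by order $Z$.
Our result is

\begin{thm}[Filling rule and ordering of levels]\label{main}
Given $\lambda_0<2$ and $\pi_0<1$, there are constants $c,C>0$ with the
following property. Assume that $\eta=B/(NZ^2)\ge C$, and that either
$N\le Z+1$ or $C\le N\le\lambda_0Z$. Then $\infspec H$ is a simple isolated
eigenvalue. The ground state has angular momentum $M_0$, and all its spins are
aligned. With probability at least $\pi_0$ it has exactly one electron in each
of the orbitals $\phi_0,\dots,\phi_{N-1}$. Moreover,
\begin{equation}\label{gap}
E_M-E_{M_0}\ge cZ^2\ln\eta\times
\begin{cases}
\min\big\{\ln\eta,\ \ln\big(1+\frac{M-M_0}N\big)\big\},&M>M_0,\\
\ln\eta,&M<M_0.
\end{cases}
\end{equation}
\end{thm}

Section \ref{fixed} treats bounded $N$. Its main tool is an identity for the
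exchange energy in the lowest band. Section \ref{heavy} treats $N\to\infty$,
where the correlation energy is much larger than the gap. We do not compute
it to the precision of the gap. A surplus $K$ of angular momentum can
rearrange only the outermost $K$ electrons. We keep all correlations among
the other electrons exactly, and every error is then small compared with the
energy of the rearrangement. Three auxiliary statements are proved in the
Appendix.

\section{Ordering at fixed electron number}\label{fixed}

We argue by compactness. Take a sequence of admissible parameters with
$\eta\to\infty$, and with $N\to\infty$ unless $N\le Z+1$. It suffices to show
that, along a subsequence, the assertions eventually hold with some $c>0$ and
with a probability tending to one. Put $g=1/Z$ ($g=0$ if $N=1$). We may assume
that either $N$ is constant and $g\to g_0$ with $(N-1)g_0\le1$, or that
$N\to\infty$ and $gN\to\lambda\in[0,2)$. The symbols $c$, $C$ and $o(1)$ refer
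to this sequence and are uniform in all orbital indices.

Let $\eps$ be the small solution of $\eta\eps^2=2e^{1/\eps}$, so that
$\eps\ln\eta\to1$. We measure lengths in units of $\eps/Z$ and energies in
units of $Z^2/\eps^2$. The field strength becomes $\beta=2Ne^{1/\eps}$, and
\[
H=\sum_j\big(T_j-v_{r_j}(z_j)\big)+g\sum_{i<j}w(x_i,x_j),\qquad
v_r(z)=\frac\eps{\sqrt{z^2+r^2}},
\]
with $w(x,x')=v_d(z-z')$ and $d=|\zeta-\zeta'|$. We write
\[
w=\sum_{l\in{\mathbb Z}}w_l(r,r',z-z')e^{il(\varphi-\varphi')},\qquad
\uw=v_{r+r'}(z-z')\le w .
\]
Let $p=-i\partial_z$, let $\Pi_0$ project on the lowest band, and put
$\Pi_>=1-\Pi_0$. Then $T\Pi_0=p^2\Pi_0$ and $T\ge p^2+2\beta\Pi_>$.

The average over $\zeta$ with weight $|\phi_m|^2$ is denoted by
$\la\cdot\ra_m$. Under it, $X=\beta r^2/2$ has the density $X^me^{-X}/m!$. Put
\[
V_m=\la v_r\ra_m,\quad D_{mk}=\la\la w_0\ra_m\ra_k,\quad
S_m=\sum_{i=1}^m\frac1i,\quad t_m=\eps(S_m-S_{N-1}).
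\]
For a potential on the line, $\|\cdot\|_*$ is its norm as a form on
$H^1(\R)$. We have $\|v\|_*\le\|v\|_1$ and $\|v*f\|_*\le\|v\|_*\|f\|_1$. Error
terms in relations between potentials refer to $\|\cdot\|_*$.

\begin{lem}[The potentials]\label{pot}
Norms of potentials are taken in the variable $z$.
\begin{enumerate}
\item[(a)] $\|v_r-v_{r'}\|_1=\eps|\ln(r^2/r'^2)|$ and
$v_r=\eps\ln_+(r^{-2})\delta+O(\eps)$. Also
\[
V_m=(1-t_m)_+\delta+O(\eps),\qquad
D_{mk}=(1-t_{\max\{m,k\}})_+\delta+O(\eps).
\]
\item[(b)] $w_l\ge0$, and $\|w_l\|_1=\eps|l|^{-1}(r_</r_>)^{|l|}$ for $l\ne0$,
where $r_<\le r_>$ are $r,r'$ in increasing order. Also
$\|w_0-\uw\|_1\le\eps\ln4$ and $\|w-\uw\|_1+\|w-w_0\|_1\le C\eps G$, where
$G=1+\ln((r+r')/d)$ has uniformly bounded angular mean square.
\item[(c)] For each $x'$ we have $\Pi_>w\Pi_>\le C\eps\beta^{-1/2}T\Pi_>$ and
$\|w\,\phi_mf\|^2\le C\eps^2\beta^{1/2}\|f\|_{H^1}^2$. For $w_0$ or $v_r$ in
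place of $w$, the last bound gains a factor $(m+1)^{-1/2}$. If
$\beta\varrho^2\ge1$, then
$(w-v_\varrho(z-z'))_+\le C\eps(1+\ln(\beta\varrho^2))(1+T)$.
\item[(d)] With the probability density
$\delta_r(z)=\frac12r^2(z^2+r^2)^{-3/2}$,
\[
V_m-V_{m+1}=\frac\eps{m+1}\la\delta_r\ra_m,\qquad
\la w_0\ra_m-\la w_0\ra_{m+1}=\frac\eps{m+1}\kappa_m,
\]
where $\|\kappa_m\|_1\le1$ for every $r'$. If $t_m,t_k\le\frac12$, then
$\la\delta_r\ra_m=\delta+o(1)$ and $\la|\kappa_m|\ra_k\le\delta+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use $-\frac12r\partial_rv_r=\eps\delta_r$,
$\|\delta_r-\delta\|_*\le Cr^{1/2}$, and $v_r\le\eps$ for $r\ge1$. For the
averages, use $\eps\ln r^{-2}=1-\eps\ln(X/N)$, $\la|\ln X-S_m|\ra_m\le C$, and
(b).

(b) The Taylor coefficients of $w$ in $\cos(\varphi-\varphi')$ are positive.
Moreover $\int(w-\uw)dz=2\eps\ln((r+r')/d)$. Now take the Fourier series of
$\ln d$, and note that $d\ge(r+r')|\sin\frac12(\varphi-\varphi')|$.

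(c) The Hardy and diamagnetic inequalities give $w^2\le4\eps^2(T+\beta)$,
which implies the first claim. The $L^2$ bounds follow from
$\|v_d\|_2^2=\pi\eps^2/d$, $|\phi_m|^2\le\beta/2\pi$, and the lower bound on
$d$ just stated. For $y=(w-v_\varrho)_+$ use
$y\le2\Pi_0y\Pi_0+2\Pi_>w\Pi_>$, the bound
$\|y\|_1\le\eps\ln(\beta\varrho^2)+\eps\ln_+(1/\beta d^2)$, and
$\Pi_0F(\zeta)\Pi_0\le\frac\beta{2\pi}\int F$ for $F\ge0$.

(d) Partial integration gives
$\la F\ra_{m+1}-\la F\ra_m=\la\frac12r\partial_rF\ra_m/(m+1)$. Hence
\[
\kappa_m=\Big\la\Big(\frac12+\frac{r^2-r'^2}{2d^2}\Big)\delta_d\Big\ra_m .
\]
The Poisson kernel $|r^2-r'^2|/d^2$ has angular mean one. So $|\kappa_m|$ is
dominated by a convex combination of the $\delta_d$, with $d\le r+r'$.
Finally, $\la r^2\ra_m\le Ce^{-1/2\eps}$ if $t_m\le\frac12$.
\end{proof}

In the next lemma we order density operators so that those which lower the
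angular momentum act first. This device is familiar from the Luttinger model
\cite{ML65}. The remainder can be computed with the lowering operator that
was used in \cite{BS00}.

\begin{lem}[Exchange identity]\label{exch}
Let $u_m$, $m\ge0$, be normalized functions with $L_zu_m=mu_m$, and let $c_m$
be the corresponding fermionic annihilation operators. Let $v$ be a rotation
invariant pair potential that is positive definite on neutral charge
distributions. The compression of $\sum_{i<j}v_{ij}$ to these orbitals is
\begin{equation}\label{chiral}
\sum_{m<k}\la mk|v|mk\ra c_m^*c_mc_k^*c_k+\Ww-\sum_m\tau_mc_m^*c_m ,
\end{equation}
where $\tau_m=\sum_{k<m}\la mk|v|km\ra$ and
\[
\Ww=\sum_{l\ge1}\sum_{k,k'}A^l_{kk'}(c_k^*c_{k+l})^*c_{k'}^*c_{k'+l},\qquad
A^l_{kk'}=\la k+l,k'|v|k,k'+l\ra .
\]
Each $A^l$ is positive semidefinite, so $\Ww\ge0$. If $u_m=\phi_m$ and
$v=v(|\zeta-\zeta'|)$, then
\begin{equation}\label{tau}
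\tau_{m+1}-\tau_m=\la mm|v|mm\ra-\la m,m+1|v|m,m+1\ra .
\end{equation}
\end{lem}

\begin{proof}
The terms that transfer angular momentum are
$\sum A^l_{kk'}c_{k+l}^*c_{k'}^*c_{k'+l}c_k$. Anticommuting $c_k$ to the left
gives (\ref{chiral}). The matrix $A^l$ is the Gram matrix of the neutral
distributions $\bar u_ku_{k+l}$.

The operator $a$ with $a\phi_m=\sqrt m\,\phi_{m-1}$ is a combination of the
generators of magnetic translations. So $[v,a_1+a_2]=0$ in the last case. The
matrix element of this equation between $\la m,k|$ and $|k,m+1\ra$ reads
\[
\sqrt{m+1}\,\big(\la m+1,k|v|k,m+1\ra-\la m,k|v|k,m\ra\big)=y_k-y_{k+1},
\]
where $y_k=\sqrt k\,\la m,k|v|k-1,m+1\ra$. Summing over $0\le k\le m$ gives
(\ref{tau}).
\end{proof}

A \emph{configuration} is a sequence $\m=(m_1<\dots<m_N)$ of non-negative
integers. We put $|\m|=\sum m_j$ and $\m_0=(0,\dots,N-1)$. Every configuration
can be brought to $\m_0$ by \emph{steps}, in which one electron moves from
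$m+1$ to a vacant $m$.

Let $E_N^\delta$ be the bottom of the spectrum of
\[
H^\delta=\sum_j\big(p_j^2-\delta(z_j)\big)+g\sum_{i<j}\delta(z_i-z_j)
\]
on $L^2(\R^N)$. It is non-increasing in $N$, and $E_0^\delta=0$.

\begin{proposition}[Fixed electron number]\label{fixedN}
Let $N$ be fixed and $g\to g_0$. If $E_N^\delta<E_{N-1}^\delta$ at $g=g_0$,
the assertions of Theorem \ref{main} eventually hold. This condition is
satisfied if $(N-1)g_0\le1$.
\end{proposition}

\begin{proof}
By the HVZ and Perron--Frobenius theorems, the condition implies that
$E_N^\delta$ is a simple isolated eigenvalue with a symmetric eigenfunction
$F_N$. This persists for $g$ near $g_0$.

The last statement follows by induction. If $\rho$ is the density of
$F_{N-1}$, the potential $g_0\rho-\delta$ is non-zero and has non-positive
integral. In one dimension it therefore has a state $f$ of negative energy,
and $F_{N-1}\otimes f$ is the required trial function.

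\emph{Large and negative $M$.} Put $b_j=\min\{1,\eps\ln_+r_j^{-2}\}$. By Lemma
\ref{pot}(a),(c) and $w\ge\uw$, up to an error $C\eps\sum(1+T_j)$ the operator
$H$ is bounded below by
\[
\sum_j\big(T_j-b_j\delta(z_j)\big)+g\sum_{i<j}\min\{b_i,b_j\}\delta(z_i-z_j).
\]
The longitudinal part of this operator is an average over $0<s<1$ of
operators in which the particles with $b_j>s$ interact as in $H^\delta$ and
the others are free. Since also $\sum T_j\le C(H+C)$, we get
\[
H\ge E_N^\delta+c\beta\sum_j\Pi_>^{(j)}+c\max_j(1-b_j)-C\eps .
\]
If $M<0$, some electron is outside the lowest band, so
$E_M\ge E_N^\delta+c$. If $M\ge1$, some electron has $L_z\ge M/N$. For this
electron we use $1-b\ge\frac12\Pi_0(1-b)\Pi_0-\Pi_>$ and obtain
\begin{equation}\label{largeM}
E_M\ge E_N^\delta+c\min\{1,\eps\ln M\}-C\eps .
\end{equation}

\emph{Fixed $M\ge0$.} By Lemma \ref{pot}(c), the higher bands can be decoupled
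with a form error $O(\eps^2\beta^{-1/2})$. In the lowest band the transverse
space is finite dimensional, and $H_M$ is the compression of
\[
H^\delta+\eps\Big(V+\sum_j\ln X_j\,\delta(z_j)
-g\sum_{i<j}\ln X_{ij}\,\delta(z_i-z_j)\Big)+o(\eps).
\]
Here $X_{ij}=\beta|\zeta_i-\zeta_j|^2/2$, and $V$ is uniformly form bounded
and depends only on the $z_j$. For $M<M_0$ there is no antisymmetric
transverse function, so $E_M\ge E_N^\delta+c$. For $M\ge M_0$, first order
perturbation theory gives
\begin{equation}\label{first}
E_M=E'+\eps\,\infspec\Big(\alpha_1\sum_j\ln X_j
-\alpha_2\sum_{i<j}\ln X_{ij}\Big)+o(\eps).
\end{equation}
Here $E'=E_N^\delta+O(\eps)$ is independent of $M$. The operator is compressed
to the antisymmetric lowest band functions of angular momentum $M$. The
coefficients are the expectations $\alpha_1=\la\delta(z_1)\ra>0$ and
$\alpha_2=g_0\la\delta(z_1-z_2)\ra$ in $F_N$, with $\alpha_2=0$ if $N=1$.

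The virial theorem and the binding condition give
\[
2\la p_1^2\ra=\alpha_1-\tfrac12(N-1)\alpha_2,\qquad
\la p_1^2\ra-\alpha_1+(N-1)\alpha_2\le E_N^\delta-E_{N-1}^\delta<0 .
\]
Hence $\alpha_1>\frac32(N-1)\alpha_2$, and so $\alpha_1>(N-\frac12)\alpha_2$.

Now apply Lemma \ref{exch} to $v=-\ln X_{12}$, whose angular mean is
$-\ln\max\{X_1,X_2\}$. By partial integration as in Lemma \ref{pot}(d),
\[
\la mk|v|mk\ra-\la m+1,k|v|m+1,k\ra=\frac{\la mk|1(X_1>X_2)|mk\ra}{m+1}.
\]
This is at most $1/(m+1)$, and (\ref{tau}) yields $\tau_m=\frac12S_m$. The
operator in (\ref{first}) is therefore $\alpha_2\Ww$ plus a function of the
configuration, and each step lowers this function by at least
\[
\big(\alpha_1-(N-\tfrac12)\alpha_2\big)/(m+1)>0 .
\]
Since $\Ww\ge0$, and $\Ww$ annihilates the Slater determinant belonging to
$\m_0$, we get $E_M\ge E_{M_0}+c\eps$ for each fixed $M>M_0$. By
(\ref{largeM}), only finitely many $M$ need this argument. Thus (\ref{gap})
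holds.

For $M=M_0$ the unperturbed ground state is simple, and it has the
configuration $\m_0$. The true ground state is therefore simple and close to
it. Its spins are aligned because $\sum\sigma_z^{(j)}$ is conserved.
\end{proof}

\section{Ordering in heavy atoms}\label{heavy}

From now on $N\to\infty$ and $gN\to\lambda\in[0,2)$. The letter $L$ stands for
any quantity bounded by a fixed power of $\ln N$. Put
\[
\gamma_m=1(0\le m<N),\qquad \bar t_m=\min\{|t_m|,1\},\qquad
s_m=1+\max\{-t_m,0\}.
\]
Then $s_m\le L$, and $\sum_{N-R\le m<N}s_m^k\le C_kR$ for $R\le N$.

The longitudinal profile of the atom is the hyper-strong solution of
\cite{LSY94},
\[
e(z)=\frac{\sqrt{2/\lambda}\;\kappa}{\sinh(\kappa|z|+z_0)},\qquad
\kappa=\frac{2-\lambda}4,\qquad\tanh z_0=2\kappa ,
\]
with $e=2^{-1/2}\exp(-|z|/2)$ if $\lambda=0$. It is the normalized ground
state of $h=p^2-\delta+\lambda e^2$, with eigenvalue $\mu_*=-\kappa^2$. The
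eigenvalue equation gives
\begin{equation}\label{force}
e(0)^2-\lambda\int e^4=\int e'^2+\kappa^2>0 .
\end{equation}

\begin{lem}[Mean field orbitals]\label{orb}
There are $\theta\in(0,\frac12)$ and positive normalized functions $e_m(z)$,
$m\ge0$, such that the following holds for
$h_m=p^2-V_m+g\sum_{k<N}D_{mk}*e_k^2$.
\begin{enumerate}
\item[(a)] If $t_m\le\theta$, then $e_m$ is the ground state of $h_m$, with
eigenvalue $\mu_m$. Otherwise $e_m=e_{N-1}$.
\item[(b)] $\|e_m\|_{H^1}\le Cs_m$. If $|t_m|\le\theta/2$, then
$\|e_m-e_k\|_{H^1}\le C|t_m-t_k|$ for all $k$. If $t_m\to0$, then $e_m\to e$
in $H^1$. Also $g\sum_{k<N}e_k^2\to\lambda e^2$ in $L^2$.
\item[(c)] With $\mu=\mu_{N-1}$ and $P_m=1-Q_m=|e_m\ra\la e_m|$,
\begin{align*}
h_m-\mu&=(\mu_m-\mu)P_m+k_m,\qquad\mu_m-\mu\le-c\bar t_m&&(m<N),\\
h_m-\mu&\ge c\bar t_m+k_m&&(m\ge N).
\end{align*}
Here $k_m=Q_mk_mQ_m\ge c\,Q_m(1+p^2)Q_m$, and $k_m\to h-\mu_*$ as a form on
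$H^1$ if $t_m\to0$.
\end{enumerate}
\end{lem}

Let $u_m=\phi_me_m$, with annihilation operators $c_m$. Let
$P=\sum_m|u_m\ra\la u_m|$ and $Q=1-P$; a particle index $i$ or $j$ indicates
the electron on which they act. Let $n_m$ count all electrons with $L_z=m$,
and let $\Nn_m$ count those among them that are in the range of $Q$. We use
the commuting operators
\begin{gather*}
\Nn=\sum_jQ_j,\qquad\Tt=\sum_jQ_j(1+T_j)Q_j,\qquad
\Rr=1+\sum_{m\ge0}|c_m^*c_m-\gamma_m|,\\
\Ee=\sum_{0\le m<N}\bar t_m1(n_m=0)+\sum_{m\ge N}\bar t_mn_m,
\end{gather*}
and the norm $\|\xi\|_+=\|(1+\Tt)^{1/2}\xi\|$. The Pauli principle gives
$\sum_j(1+T_j)\le C(N+\Tt)$ and
\begin{equation}\label{Rbound}
\Rr\le1+\Nn+C\Big(\frac N\eps\sum_{m\ge N}\bar t_mn_m\Big)^{1/2}.
\end{equation}
All terms of $H$ change $\Nn$ and $\Rr$ by bounded amounts. In estimates of
their matrix elements, powers of $1+\Nn$ and $\Rr$ can therefore be moved from
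one vector to the other.

Let $\Ee(\m)$ be the value of $\Ee$ in the configuration $\m$. If it is less
than one, it equals $\eps\sum_j(S_{m_j}-S_{j-1})$. Hence, for $|\m|=M_0+K$,
\begin{equation}\label{EK}
\Ee(\m)\ge\Ee_K:=\min\{1,\eps\ln(1+K/N)\}.
\end{equation}

Let $H_d$ be $H$ with $w$ replaced by its angular mean $w_0$. It conserves
every $n_m$. The next statement locates its low energy states, with a
precision that is still far from the gap $\eps/N$.

\begin{proposition}[The direct Hamiltonian]\label{direct}
There are a number $E_*$, depending on $N,Z,B$, and vectors $\Xi_\m$ with one
electron in each $\phi_{m_j}$, such that $\|\Xi_\m\|\le1$,
$\|\Nn_k\Xi_\m\|=o(1)$ for all $k$, and
\begin{align}
H_d-E_*&\ge c(\Tt+\Ee)-C,\label{D1}\\
H_d-E_*&\ge c\Big(1-\sum_\m|\Xi_\m\ra\la\Xi_\m|+\Ee\Big)-o(1).\label{D2}
\end{align}
If $\Ee(\m)\le\theta$, some normalized state with one electron in each
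$\phi_{m_j}$ has $\la H_d\ra\le E_*+C\Ee(\m)+o(1)$. It can be chosen with
$\Nn\le\nu$, for any given sequence $\nu\to\infty$. On states with
$\Ee\le1+\Nn$, the part of $H_d$ that changes $\Nn$ is bounded by
$C(1+\Tt)(1+\Nn)^{1/3}$.
\end{proposition}

We turn to the terms that transfer angular momentum. Let
$\chi=1(X\le\Lambda N)$, where $\Lambda$ is a large constant, and put
$\tilde w=\chi\chi'(w-w_0)$. By Lemma \ref{exch}, applied to $g\chi\chi'w$,
the compression of $g\sum\tilde w_{ij}$ to the orbitals $u_m$ is
$\Ww-\sum\tau_mc_m^*c_m$. We add the constant $\sum_{m<N}\tau_m$ to $H$. Then
\begin{equation}\label{split}
H=H_d+\Ww+\Zz+W+Y_+-Y_-,
\end{equation}
where
\begin{gather*}
\Zz=\sum_m\tau_m(\gamma_m-c_m^*c_m),\qquad
W=g\sum_{i<j}(\tilde w_{ij}-P_iP_j\tilde w_{ij}P_iP_j),\\
Y_+=g\sum_{i<j}(1-\chi_i\chi_j)(w-\uw)_{ij},\qquad
Y_-=g\sum_{i<j}(1-\chi_i\chi_j)(w_0-\uw)_{ij}.
\end{gather*}
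The operators $\Ww$ and $Y_\pm$ are non-negative.

Fix $M=M_0+K$ with $K\ge1$. All estimates below are uniform in $K$. Put
\[
R=\min\{K,N\},\qquad n=N-R .
\]
One-particle states with $L_z<n$ are called \emph{inner}, the others
\emph{outer}. The subscript ``in'' on an operator means that we keep only the
terms in which all created and annihilated states are inner. Let
$\omega_l=\sup_ms_m^2\int\chi|\phi_m\phi_{m+l}|d\zeta$ for $l\ge1$.

\begin{lem}[Transfer terms]\label{transfer}
\leavevmode
\begin{enumerate}
\item[(a)] $\omega_l\le C\min\{L,(N/l^2)^{1/8},N/l^2\}$,
$0\le\tau_m\le L\eps/N$, and
\[
\|\Ww\Psi\|\le C\eps N^{-1}\|(L\Rr^2+N^{1/2}\Rr)\Psi\| .
\]
The operators $\pm\Zz$, $-W$, and $\pm$ the part of $W$ that changes $\Nn$,
are bounded above by $o(1)(1+\Tt+\Ee)$. Also
$W\le o(1)(1+\Tt+\Ee)(1+\Nn)$. The same bounds hold for $\Ww_\inn$,
$\Zz_\inn$ and $W_\inn$.
\item[(b)] If $\Psi$ has $n$ inner electrons and none with $L_z\ge N+K$, then
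\[
|\la\xi,(W-W_\inn)\Psi\ra|\le
C\eps N^{-1/2}\|\xi\|_+\|(R^{1/2}+\Rr)(1+\Nn)^3\Psi\|_+ .
\]
\item[(c)] $Y_\pm$ are bounded by sums of one-particle terms. The electrons
with $L_z<N$ together contribute at most $o(\eps/N)(1+\Tt)$. Any electron
contributes at most $C_1\eps(1-\chi)(1+p^2)$ to $Y_-$. Moreover,
\[
Y_-\le C_1\Ee/\ln\Lambda+o(1)(1+\Tt).
\]
The constant $C_1$ does not depend on $\Lambda$.
\end{enumerate}
\end{lem}

Put $\vartheta=1$ if $K\le N^{3/4}$, and $\vartheta=0$ otherwise. Define
\[
H'=H_d+\vartheta\Ww+\Zz+W,\qquad
H^\circ=H_d+\vartheta\Ww_\inn+\Zz_\inn+W_\inn .
\]
Then $H\ge H'-Y_-$. By Lemma \ref{transfer}, if $\Lambda$ is large, the bounds
(\ref{D1}) and (\ref{D2}) hold also for $H$, $H'-2Y_-$ and $H^\circ$, with a
smaller $c$. The trial states of Proposition \ref{direct} have
$\la\Tt\ra\le C$ by (\ref{D1}). If $\nu$ grows slowly enough, their energy
bound holds also for $H^\circ$. Choose $\theta_0\to0$ so slowly that
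$\sqrt\eps$ and all the errors $o(1)$ met so far are $o(\theta_0)$.

Let $\Mm$ be the set of configurations with $|\m|\le M$ and
$\Ee(\m)\le\theta_0$. It is closed under steps. For $\m\in\Mm$ the constraint
on $|\m|$ forces $m_j=j-1$ for $j\le n$, and $m_N<N+K$. Let $\Hh_\m$ be the
space of states with $n$ inner electrons, which are otherwise arbitrary, and
with one electron in each $\phi_{m_j}$, $j>n$. We label the outer electrons by
$j$.

\begin{lem}[Frozen outer configuration]\label{block}
For $\m\in\Mm$, the compression of $H^\circ$ to $\Hh_\m$ has a simple lowest
eigenvalue $E^\circ_\m$. Its normalized eigenvector $\Phi_\m$ has inner
angular momentum $n(n-1)/2$, and $\|\Phi_\m-\Xi_\m\|=o(1)$ for a suitable
phase. In this state
\begin{gather}
\la(1+\Tt)(1+\Nn)^k\ra\le C_k\qquad(k\ge0),\label{mom}\\
\|Q_j\Phi_\m\|_+\le N^{-1/3}\qquad(j>n).\label{local}
\end{gather}
Moreover $E^\circ_{\m_0}=E_*+o(\theta_0)$ and, with $c$ independent of
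$\Lambda$,
\begin{equation}\label{steps}
E^\circ_\m\ge E^\circ_{\m_0}+c\,\Ee(\m).
\end{equation}
\end{lem}

\begin{proof}
On $\Hh_\m$ the sum in (\ref{D2}) has only one term. Together with the trial
state, this gives simplicity, closeness to $\Xi_\m$, and the value of
$E^\circ_{\m_0}$. The inner angular momentum is conserved by $H^\circ$, so it
has the same value as in $\Xi_\m$.

On $\Hh_\m$ we have $\Ee\le1+\Nn$. With $f=(1+\Nn)^{k/2}$, the bound
(\ref{D1}) and the bounds on the terms that change $\Nn$ give
\[
c\la\Tt f^2\ra-C\la f^2\ra\le\la f(H^\circ-E_\m^\circ)f\ra
=\tfrac12\la[f,[H^\circ,f]]\ra\le C_k\la(1+\Tt)(1+\Nn)^{k-1}\ra .
\]
Since $\Nn\le\Tt$, (\ref{mom}) follows by induction from the case $k=0$, which
is (\ref{D1}).

Let $\xi=Q_j\Phi_\m$. As $\|Q_j\Xi_\m\|=o(1)$, the bounds (\ref{D1}) and
(\ref{D2}) yield
\[
c\|\xi\|_+^2\le\la\xi,(H^\circ-E_\m^\circ)\xi\ra=-\la\xi,H_dP_j\Phi_\m\ra .
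\]
Since $e_{m_j}$ is an eigenfunction of $h_{m_j}$, we may replace $H_d$ on the
right by
\[
g\sum_{i\ne j}(w_0)_{ij}-g\sum_{k<N}D_{m_jk}*e_k^2(z_j).
\]
Consider first the terms with $P_i$ on both sides. Together with the second
sum they give $g\sum_k(c_k^*c_k-\gamma_k)D_{m_jk}*e_k^2$, up to a
self-interaction of size $L/N$. By Lemmas \ref{pot} and \ref{orb},
\begin{equation}\label{lip}
\|D_{mk}*e_k^2-D_{m,N-1}*e_{N-1}^2\|_*\le L\bar t_k
\qquad\text{for all }m,k.
\end{equation}
Since $\sum_k(c_k^*c_k-\gamma_k)=-\Nn$, this potential has norm at most
$L(1+\Nn+\Ee)/N$. The terms containing a $Q_i$ contribute at most
$LN^{-1/2}\|\xi\|_+$, by the Schwarz inequality in $i$ and (\ref{mom}). This
proves (\ref{local}).

Now let $\m'$ arise from $\m$ by a step of electron $j$ from $m+1$ to $m$.
Then $t_m,t_{m+1}=o(1)$. Replacing $\phi_{m+1}$ by $\phi_m$ in $\Phi_\m$ gives
a trial state in $\Hh_{\m'}$. By Lemma \ref{pot}(d),
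\[
E_\m^\circ-E_{\m'}^\circ\ge\frac\eps{m+1}
\Big\la\la\delta_r\ra_m(z_j)-g\sum_{i\ne j}|\kappa_m|(r_i,z_j-z_i)\Big\ra .
\]
Insert $P_i+Q_i$ again. The terms with a $Q_i$ are $O(N^{-1/2})$, because
$\|\kappa_m\|_1\le1$. The others sum to at most $\lambda e(z_j)^2+o(1)$. By
(\ref{local}), the expectation is thus at least
$e(0)^2-\lambda\int e^4-o(1)$. This is positive by (\ref{force}). Summing over
steps gives (\ref{steps}).
\end{proof}

We note one consequence. Put $b_k=\la\Nn_k\ra+\gamma_k\la1-c_k^*c_k\ra$, in
the state $\Phi_\m$. Closeness to $\Xi_\m$ and (\ref{mom}) give
$\sup_{k<n}b_k=o(1)$ and $\sum_{k<n}b_k\le C$. The Schwarz inequality for the
tail of the sum then shows that
\begin{equation}\label{sites}
\sup_{m\ge n}\sum_{k<n}\frac{b_k^{1/2}}{m-k}=o(1).
\end{equation}

Let $\Ll$ be the span of the $\Phi_\m$ with $\m\in\Mm$ and $|\m|=M$. For
$\Psi=\sum a_\m\Phi_\m\in\Ll$ put $\Ee[\Psi]=\sum|a_\m|^2\Ee(\m)$. By
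(\ref{EK}),
\begin{equation}\label{ER}
\Ee[\Psi]\ge\Ee_K\|\Psi\|^2\ge c\,\eps RN^{-1}\|\Psi\|^2 .
\end{equation}

\begin{lem}[Matrix elements]\label{elements}
For $\Psi\in\Ll$ and $\xi\perp\Ll$,
\begin{align}
|\la\xi,H'\Psi\ra|&\le C(\eps\,\Ee[\Psi])^{1/2}\|\xi\|_+,\label{off}\\
\la\Psi,(H'-H^\circ)\Psi\ra&\ge-o(1)\,\Ee[\Psi],\label{diag}\\
\la\Phi_{\m_0},H\Phi_{\m_0}\ra&\le E^\circ_{\m_0}+o(\eps R/N).\label{upper}
\end{align}
\end{lem}

\begin{proof}
\emph{The bound (\ref{off}).} The vector $(H^\circ-E_\m^\circ)\Phi_\m$
consists of the terms of $H_d$ that lift an outer electron out of the lowest
band. By Lemma \ref{pot}(c), its pairing with $\xi$ is at most $\|\xi\|_+$
times
\[
C\eps\beta^{-1/4}\Big(\sum_{j>n}s_{m_j}^2(m_j+1)^{-1/2}\Big)^{1/2}
\le C\eps(R/N)^{1/2}.
\]
Different $\m$ have different outer occupation numbers, so these
contributions add in square. On $\Hh_\m$ we have
\begin{equation}\label{Zout}
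\Zz-\Zz_\inn=\sum_{j>n}(\tau_{j-1}-\tau_{m_j})+\sum_{j>n}\tau_{m_j}Q_j .
\end{equation}
The first sum leaves $\Ll$ invariant, and the second is at most $L\eps\Nn/N$.
For $W-W_\inn$ use Lemma \ref{transfer}(b), (\ref{Rbound}) and (\ref{mom}). If
$\vartheta=1$, then $\Rr\le C(K^{1/2}+\Nn)$ on $\Hh_\m$, and Lemma
\ref{transfer}(a) bounds $\|(\Ww-\Ww_\inn)\Psi\|$ by
$C\eps(K/N)^{1/2}\|\Psi\|$. With (\ref{ER}) this proves (\ref{off}).

We prove (\ref{diag}) and (\ref{upper}) together. Only terms that conserve the
inner electron number and the inner angular momentum contribute.

\emph{The term $\Ww$.} Products of a hop $k+l\to k$ with $k+l<n$ and a hop
with $k'+l\ge n$ violate one of these two conservation laws. So $\Ww-\Ww_\inn$
may be replaced by the part of $\Ww$ with $k+l,k'+l\ge n$, which is
non-negative. For fixed $l$, the vectors $c_k^*c_{k+l}\Phi_{\m_0}$ with
$k+l\ge n$ are orthogonal, since they have different empty outer orbitals.
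Hence the expectation of this part in $\Phi_{\m_0}$ is at most
\[
\frac{C\eps}N\sum_{n\le m<N}s_m^2\sum_{0\le k<m}
\frac{\la1-c_k^*c_k\ra}{m-k}=o(\eps R/N),
\]
by (\ref{sites}) and (\ref{local}). If $\vartheta=0$, we use instead
$\la\Phi_{\m_0},\Ww\Phi_{\m_0}\ra\le C\eps N^{-1/2}=o(\eps R/N)$.

\emph{The term $\Zz$.} The second sum in (\ref{Zout}) has expectation
$o(\eps R/N)$. In the first sum, only indices with $|t|\le\theta_0$ fail to
cancel. Let $\hat\tau_m$ be $\tau_m$ without the cutoff $\chi$. Since
$w_l\ge0$, we have $\tau_m\le\hat\tau_m$. For $m<N$ the difference is at most
$\eps e^{-cN}$.

Let $|t_m|\le\theta_0$. Replacing $e_k$ by $e_m$ in the exchange integrals
changes $\hat\tau_m$ by at most
$Cg\eps\sum_{k<m}(t_m-t_k)/(m-k)\le Cg\eps^2$. Now (\ref{tau}) gives
\[
\hat\tau_m=g\sum_{k<m}\la e_m^2,(D_{kk}-D_{k+1,k})*e_m^2\ra+O(g\eps^2).
\]
By Lemmas \ref{pot}(d) and \ref{orb}(b), it follows that
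\[
\tau_{m_j}-\tau_{j-1}\le LN^{-1}(t_{m_j}-t_{j-1})+o(\eps/N).
\]
The sum over $j>n$ is at most $o(1)\Ee(\m)$.

\emph{The term $W$.} By the conservation laws, a contributing term of
$W-W_\inn$ either exchanges an outer electron $j$ with an inner electron of
angular momentum $k$, or involves outer states only.

Consider an exchange term. By Lemma \ref{pot}(b), its expectation is at most
$C\eps/(N(m_j-k))$ times a product of two norms, one for each side. Each has
the form $\|\nu_k^{1/2}(1+p_j^2)^{1/2}\Phi'\|$, where $\Phi'$ is $P_j\Phi_\m$
or $Q_j\Phi_\m$, and $\nu_k$ is $c_k^*c_k$ or $\Nn_k$. At least one $Q_j$ or
$\Nn_k$ occurs. If no $Q_j$ occurs, the sum over $k$ is
$o(\eps/N)s_{m_j}^2$, by (\ref{sites}). If $Q_j$ occurs, we move the factors
$\Nn_k$ to the other side. The sum over $k$ is then at most $L\eps N^{-4/3}$,
by (\ref{local}) and (\ref{mom}). In total we get $o(\eps R/N)$.

A term with outer states only and transfer $l$ contains some $Q_j$. By
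(\ref{local}), its matrix elements between the vectors $\Phi_\m$ are at most
$L\eps N^{-4/3}\omega_l^2/l$. The terms that leave $\m$ unchanged sum to at
most $L\eps RN^{-4/3}$. In the others, one electron moves down by $l$ and one
moves up by $l$, both to vacant orbitals.

Let $y_l$ be the number of possible downward moves. The number of upward moves
is at most $y_l+l$. Also $y_l^2\le CN\Ee(\m)/\eps$, as in (\ref{Rbound}).
Electron $j$ has $m_j-j+1$ vacancies below it, so
\[
\sum_ly_l\min\{1,N/l\}\le\sum_j\sum_{i=1}^{m_j-j+1}\frac{2N}{N+i}
\le\frac{2N}\eps\Ee(\m).
\]
Thus $\sum_l\omega_l^2y_l(y_l+l)/l\le LN\Ee(\m)/\eps$. By Schur's test, these
terms contribute at most $LN^{-1/3}\Ee[\Psi]$ in absolute value. They are
absent for $\m_0$.

Finally, $\la\Phi_{\m_0},Y_+\Phi_{\m_0}\ra=o(\eps/N)$ by Lemma
\ref{transfer}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
By Proposition \ref{fixedN}, only the case $N\to\infty$ remains. Write a
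normalized state of angular momentum $M=M_0+K$ as $\Psi+\xi$, with
$\Psi\in\Ll$ and $\xi\perp\Ll$. Since $Y_-\ge0$,
\[
\la H\ra\ge\la\Psi,(H'-2Y_-)\Psi\ra-2|\la\xi,H'\Psi\ra|
+\la\xi,(H'-2Y_-)\xi\ra .
\]
The operator $Y_-$ conserves all $n_m$. For $m\le\Lambda N/2$ we have
$\|(1-\chi)\phi_m\|\le e^{-cN}$, and for larger $m$ we have
$\eps\le\bar t_m/\ln(\Lambda/2)$. Lemma \ref{transfer}(c) and (\ref{local})
therefore give
\[
\la\Psi,Y_-\Psi\ra\le\big(C_2/\ln\Lambda+o(1)\big)\Ee[\Psi],
\]
with $C_2$ independent of $\Lambda$. For $\Lambda$ fixed and large enough,
(\ref{steps}) and (\ref{diag}) imply
\[
\la\Psi,(H'-2Y_--E^\circ_{\m_0})\Psi\ra\ge c\,\Ee[\Psi].
\]

The spaces $\Hh_\m$ are mutually orthogonal, so
$\sum_{\m\in\Mm}|\la\Xi_\m,\xi\ra|^2=o(1)\|\xi\|^2$. All other configurations
with $|\m|=M$ have $\Ee(\m)>\theta_0$. Hence (\ref{D2}), combined with a small
multiple of (\ref{D1}), gives
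\[
\la\xi,(H'-2Y_--E^\circ_{\m_0})\xi\ra\ge c\,\theta_0\|\xi\|_+^2 .
\]
Since $\eps=o(\theta_0)$, these two bounds absorb the mixed term (\ref{off}).
Thus
\[
E_M\ge E^\circ_{\m_0}+c\min\{\Ee_K,\theta_0\}.
\]
The state $\Phi_{\m_0}$ has angular momentum $M_0$, and
$\eps R/N\le C\min\{\Ee_K,\theta_0\}$. So (\ref{upper}) allows us to replace
$E^\circ_{\m_0}$ by $E_{M_0}$ in this inequality. It also shows that
$E_{M_0}\le E_*+o(\theta_0)$. If $\Ee_K>\theta_0$, then (\ref{D2}) for $H$ and
(\ref{EK}) give $E_M\ge E_{M_0}+c\,\Ee_K$ directly. In the original units,
this is (\ref{gap}) for $M>M_0$.

For $M<M_0$ there is no configuration with $|\m|=M$, so (\ref{D2}) gives
$E_M\ge E_{M_0}+c$. For $M=M_0$ there is exactly one. Hence $E_{M_0}$ is a
simple isolated eigenvalue, and its eigenvector is $\Xi_{\m_0}+o(1)$. This
proves the statement on the occupation of the orbitals. The spins are aligned
because $\sum\sigma_z^{(j)}$ is conserved.
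\end{proof}

\section{Physical applications and extensions}

{\bf The periodic table in strong fields}\newline
For neutral atoms the hypothesis reads $B\ge CZ^3$, with one constant for all
elements. The ground states of helium, carbon and iron then have $M=1$, $15$
and $325$. The scale $Z^3$ is the one at which the rule is expected to set in.
For $B\ll Z^3$ a heavy atom is semiclassical, with many longitudinal states
occupied per orbital \cite{LSY94}. Our compactness argument does not give a
numerical value for $C$.
\bigskip\newline
{\bf Negative ions}\newline
Theorem \ref{main} covers every singly charged negative ion, including H$^-$.
For large $Z$ it covers every ratio $N/Z$ below $2$, which is the critical
ratio of the hyper-strong theory \cite{LSY94}. At fixed $N$ and $Z$,
Proposition \ref{fixedN} applies whenever the one-dimensional model binds its
$N$th particle.
\bigskip\newline
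{\bf Excited sectors}\newline
At fixed $N$ and $Z$, formula (\ref{first}) reduces the level spacings to a
finite matrix problem. Its ground state is the maximum density droplet known
from quantum dots \cite{MYJ93}. In the sector $M_0+1$ there is only the
center of mass excitation of this state, which has the same interaction
energy. Therefore
\[
E_{M_0+1}-E_{M_0}=\big(\alpha_1/N+o(1)\big)Z^2\ln B ,
\]
and the dependence on $B$ in (\ref{gap}) cannot be improved. We have compared
each sector with $M_0$. We have not shown that $E_M<E_{M+1}$ for all $M>M_0$.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{orb}]
Minimize
\[
\sum_{m<N}\la e_m,(p^2-V_m)e_m\ra+\frac g2\sum_{m,k<N}I_{mk},\qquad
I_{mk}=\la e_m^2,D_{mk}*e_k^2\ra ,
\]
over $e_m\ge0$ with $\|e_m\|\le1$. A minimizer exists by weak lower
semicontinuity. Call the minimum $E_{\rm H}$. By convexity of the kinetic
energy in $e_m^2$, each $e_m$ minimizes $\la f,h_mf\ra$ on the unit ball. In
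particular $\|e_m\|_{H^1}\le Cs_m$.

Put $\bar\rho=N^{-1}\sum_{m<N}e_m^2$. Lemma \ref{pot}(a) and
$\sum_{m<N}|t_m|s_m^2\le C\eps N$ give
\[
\frac{E_{\rm H}}N=\frac1N\sum_{m<N}\la e_m,he_m\ra
+\frac\lambda2\|\bar\rho-e^2\|_2^2-\frac\lambda2\int e^4+o(1).
\]
The first term is at least $\mu_*$. Comparison with the choice $e_m=e$ shows
that $gN\bar\rho\to\lambda e^2$ in $L^2$. Consequently
\begin{equation}\label{hm}
h_m=h+t_m\delta+o(1)\quad(m<N),\qquad
h_m=(1-\bar t_m)h+\bar t_mp^2+o(1)\quad(m\ge N).
\end{equation}
For $m<N$, the trial functions $e$ and $\exp(-s_m|z|/2)$ show that the lowest
eigenvalue satisfies $\mu_m\le-cs_m^2$. So $e_m$ is the normalized ground
state. Define the remaining $e_m$ by (a). Lemma \ref{pot}(d) gives
$\|h_m-h_k\|_*\le C|t_m-t_k|$. For small $\theta$, part (b) now follows from
perturbation theory when $|t_k|\le\theta$, and from the $H^1$ bound otherwise.

For $t_m\le\frac12$, Lemma \ref{pot}(d) also gives
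\[
h_{m+1}-h_m\ge\frac\eps{m+1}\big(\delta-\lambda e^2-o(1)\big).
\]
Sum this between $m$ and $N-1$. Take the expectation in $e_{N-1}$ if $m<N$,
and in $e_m$ if $0<t_m\le\theta$. By (\ref{force}), we get
$\mu_m-\mu\le-c|t_m|$ and $\mu_m-\mu\ge ct_m$, respectively. In the second
case take $k_m=h_m-\mu_m$. If $t_m>\theta$, then (\ref{hm}) gives
$h_m-\mu\ge c(1+p^2)$, and we take for $k_m$ a small multiple of
$Q_m(1+p^2)Q_m$.

It remains to bound $k_m=Q_m(h_m-\mu)Q_m$ for $m<N$. Write $f\perp e_m$ as
$f_0+\alpha e_m$ with $f_0(0)=0$. By (\ref{hm}),
\begin{align*}
\la f,(h_m-\mu)f\ra&=\la f_0,h_mf_0\ra+|\mu_m||\alpha|^2+|\mu|\|f\|^2\\
&\ge c\big(\|f_0'\|^2+s_m^2|\alpha|^2+\|f\|^2\big)\ge c\|f\|_{H^1}^2 .
\qedhere
\end{align*}
\end{proof}

In the next proof, the quadratic approximation and the localization in $\Nn$
follow the theory of mean field bosons \cite{S11,LNSS15}. We use the following
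case of \cite[Theorems 1 and 2]{NNS16}. Let $A\ge c>0$ and $J\ge0$ be real
self-adjoint operators, with $J$ bounded and $JA^{-1/2}$ Hilbert--Schmidt.
Then the bosonic quadratic Hamiltonian with one-body part $A+J$ and pairing
operator $J$ is bounded below. It is unitarily equivalent to
$e_{\rm B}+d\Gamma(A')$ for a number $e_{\rm B}$, and its ground state has
finite expectation of $d\Gamma(A)$. Here $A'\ge c'>0$, because the block
operator that is diagonalized is at least $c$, and the Bogoliubov
transformation has a bounded inverse.

\begin{proof}[Proof of Proposition \ref{direct}]
Fix the angular momenta $m_1\le\dots\le m_N$. We regard the electrons as
labeled, with antisymmetry among those of equal $m_j$.

\emph{Step 1: higher bands.} We use Lemma \ref{pot}(c) and the Schwarz
inequality to remove the terms that connect $\Pi_0$ and $\Pi_>$, and the
attraction of electrons in higher bands. We drop the repulsion of such
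electrons. The cost is half of their kinetic energy, plus
\[
C\eps^2\beta^{-1/2}\sum_j(m_j+1)^{-1/2}(1+p_j^2)\Pi_0^{(j)}\le o(1)(1+\Tt).
\]
Here we used $\sum_{m<N}s_m^2(m+1)^{-1/2}\le CN^{1/2}$. The operator
$\frac12p^2-V_m$ is bounded below by $-Cs_m^2$, and by $-1$ on functions that
vanish at $0$. So, by the Pauli principle, a state with an electron in a
higher band has energy at least $c\sum T_j+c\beta-CN$. As $\beta/N\to\infty$,
such states satisfy (\ref{D1}) and (\ref{D2}) for any $E_*\le C$. We now stay
in the lowest band.

\emph{Step 2: a first bound.} For each $q$, the Fourier transforms
$\hat D_{mk}(q)$ form a positive semidefinite matrix. Its entries are averages
of $2\eps K_0(|q|d)$, where $K_0$ is the Bessel function, and so they are at
most $L(1+\ln_+(1/|q|))$.

The part of $D_{mk}$ with $|q|>N^{2/3}$ has form norm at most $LN^{-1/3}$. For
the other part we use positivity of the energy of the charge distribution
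formed by the electrons minus $\sum_{k<N}|u_k|^2$. The self-energies sum to at
most $LN^{2/3}$. With Lemma \ref{orb}(c) we find
\begin{align*}
H_d&\ge\sum_jh_{m_j}-\frac g2\sum_{m,k<N}I_{mk}-LN^{-1/3}(N+\Tt)\\
&\ge E_{\rm H}+c(\Tt+\Ee)-LN^{2/3}.
\end{align*}
We will have $E_*=E_{\rm H}+O(1)$. So this settles the states with
$\Ee>N^{3/4}$, where we put $\Xi_\m=0$, and those with $\Nn\ge N^{3/4}/2$.

Take a smooth partition $f_1(\Nn)^2+f_2(\Nn)^2=1$, with $f_1$ supported in
$\Nn\le N^{3/4}$ and $f_2$ in $\Nn\ge N^{3/4}/2$. The IMS localization error
is at most $LN^{-3/2}(N+\Tt)$. It remains to treat $\Nn,\Ee\le N^{3/4}$.

\emph{Step 3: expansion.} Put $y_k=n_k-\gamma_k$. Then $\sum y_k=0$ and
$\sum\bar t_k|y_k|\le\Ee+\Nn$. Let $\mathring D_{ij}$ be
$D_{m_im_j}(z_i-z_j)$, minus its two partial averages with respect to
$e_{m_i}^2$ and $e_{m_j}^2$, plus its full average. Then
$P_i\mathring D_{ij}P_i=0$, and
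\begin{align*}
H_d={}&\sum_jh_{m_j}-\frac g2\sum_{m,k<N}I_{mk}
+\frac g2\sum_{m,k}y_my_kI_{mk}-\frac g2\sum_jI_{m_jm_j}\\
&+\sum_j\big(F_j-\la e_{m_j},F_je_{m_j}\ra\big)+g\sum_{i<j}\mathring D_{ij},
\end{align*}
where $F_j=g\sum_ky_kD_{m_jk}*e_k^2-gD_{m_jm_j}*e_{m_j}^2$.

The third term is non-negative. The fourth is
$-\frac g2\sum_{m<N}I_{mm}+o(1)$. By (\ref{lip}),
$\|F_j\|_*\le L(1+\Ee+\Nn)/N$. The fifth term has no component with $P_j$ on
both sides. By the Schwarz inequality it is therefore bounded by
$LN^{-1/8}(1+\Tt+\Ee)$. The components of the last term with three or four
factors $Q$ are bounded by $L(\Nn/N)^{1/2}\Tt\le LN^{-1/8}\Tt$.

Now identify $\bigotimes_j({\mathbb C}e_{m_j}\oplus e_{m_j}^\perp)$ with the
part of the bosonic Fock space over $\bigoplus_je_{m_j}^\perp$ that has at
most one boson for each $j$. The sum of $\sum_jk_{m_j}$ and the remaining
components of $g\sum\mathring D_{ij}$ is the compression of a quadratic
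Hamiltonian. Its hopping and pairing kernels are both
\[
J_{ij}(z,z')=g\,e_{m_i}(z)D_{m_im_j}(z-z')e_{m_j}(z')\qquad(i\ne j).
\]
A change of $J$ by $J'$ changes the form by at most
$C\|(1+p^2)^{-1/2}J'\|_{\rm HS}(1+\Tt)$. For a block $f(z)D(z-z')f'(z')$, this
Hilbert--Schmidt norm is at most $\|D\|_*\|f\|_{H^1}\|f'\|_2$.

Call $j$ regular if $\bar t_{m_j}\le\eps^{1/2}+N^{-1/8}$. The other $j$ are
$o(N)$ in number, and for each $k$ the sum of $s_{m_j}^k$ over them is $o(N)$.
We make three changes, each with an error $o(1)(1+\Tt)$. We delete the blocks
of $J$ with an irregular index. For regular $i,j$, including $i=j$, we replace
$J_{ij}$ by $\lambda e^2/N'$, where $N'$ is the number of regular indices. For
regular $j$ we also replace $k_{m_j}$ by $h-\mu_*$, after the rotation in the
plane of $e_{m_j}$ and $e$ that maps one to the other.

The resulting operator is ${\mathbb H}={\mathbb H}_*\otimes1+1\otimes
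d\Gamma(k')$, with $k'\ge c(1+p^2)$. The first factor is the Fock space over
the functions that are constant in the regular index $j$ and vanish for the
others. The operator ${\mathbb H}_*$ does not depend on $N$, $\eps$ or the
$m_j$. It is the quadratic Hamiltonian over $e^\perp$ with $A=h-\mu_*$, and
with $J$ the compression of $\lambda e^2$.

\emph{Step 4: conclusion.} We apply the quoted theorem for $A$ and for $A/2$.
It gives
\[
{\mathbb H}\ge e_{\rm B}+c(1-|\Xi\ra\la\Xi|),\qquad{\mathbb H}\ge c\Tt-C,
\]
where $\Xi$ is the ground state. In $\Xi$, the mean number of bosons with any
given index $j$ is $O(1/N)$. Put
\[
E_*=E_{\rm H}-\frac g2\sum_{m<N}I_{mm}+e_{\rm B}.
\]
For distinct $m_j$, let $\Xi_\m$ be the projection of $f_1(\Nn)\Xi$ on the
physical space. If $m_i=m_j$ for some $i\ne j$, then $P_iP_j$ vanishes on the
physical space, so the projection of $\Xi$ has norm $O(N^{-1/2})$. Steps 1--3
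and Lemma \ref{orb}(c) now give (\ref{D1}) and (\ref{D2}).

For the trial state, cut $\Xi$ off at $\Nn\le\min\{\nu,\ln N\}$. The
probability that two bosons have the same index tends to zero, so projecting
on the physical space changes the state by $o(1)$ in form norm. If
$\Ee(\m)\le\theta$, all $e_{m_j}$ are eigenfunctions of the $h_{m_j}$. Both
$\sum_j\mu_{m_j}-\sum_{m<N}\mu_m$ and the third term in Step 3 are then at
most $C\Ee(\m)$. All other estimates in Step 3 are two-sided. This gives the
upper bound.

For the last assertion, note that a term which changes $\Nn$ takes some
electron $i$ from $P$ to $Q$, or back. By Lemma \ref{pot}(a),(b), the
functions $v_ru_m$ and $w_0(\cdot,x')u_m$ have norm at most $Cs_m^2$ in
$L^2_\zeta H^{-1}_z$. The Schwarz inequality in $i$ bounds the sum of these
terms by $C(N+\Tt)$. This suffices if $\Nn\ge N^{3/4}/2$, or if both states
have an electron in a higher band. In the remaining cases, Steps 1 and 3 give
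the bound $C(1+\Tt+\Ee)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
Since $(\ln\Gamma)''(x)\ge1/x$, we have
\[
\int|\phi_m\phi_{m+l}|\le\exp\Big(-\frac{l^2}{8(m+l+1)}\Big).
\]
Also $s_m^2\le C(N/(m+1))^{1/8}$ for $m<N$, and $\|\chi\phi_k\|\le e^{-ck}$
for $k\ge4\Lambda N$. These facts give the bound on $\omega_l$. In particular
$\sum\omega_l^2\le CN^{1/2}$ and $\sum\omega_ll^{-1/2}\le CN^{1/4}$. By Lemma
\ref{pot}(b), $0\le A^l_{kk'}\le Cg\eps\omega_l^2/l$. This bounds $\tau_m$,
and by (\ref{Rbound}) also $\Zz$.

From given occupation numbers of the $u_m$, there are at most $\Rr$ hops down
by $l$, and at most $\Rr+l$ hops up by $l$. Schur's test gives the bound on
$\Ww$. For coefficients $a_m$ in any Hilbert space it also gives
\begin{equation}\label{hop}
\Big\|\sum_ma_m\otimes c_m^*c_{m+l}\Psi\Big\|
\le C|l|^{1/2}\sup_m\|a_m\|\,\|\Rr\Psi\|\qquad(l\ne0).
\end{equation}
We need one more bound,
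\begin{equation}\label{ring}
s_m^2\iint\chi\chi'|\phi_m(\zeta)|^2\frac\beta{2\pi}
\Big(\frac{r_<}{r_>}\Big)^{2|l|}d\zeta\,d\zeta'\le\frac{CN}{|l|}.
\end{equation}
It holds because the integral over $\zeta'$ is at most $C(NX)^{1/2}/|l|$.

Split the field operator as $\psi=\psi_P+\psi_Q$. Then
$\|\psi_P(x)\|^2=\rho(x):=\sum|u_m(x)|^2$ and $\int\rho\,dz=\beta/2\pi$. On
the support of $\chi$, both $\sup_z\rho$ and $\int\rho\,dz$ are bounded by a
multiple of the radial function $\hat\rho=\chi\sum s_m^2|\phi_m|^2$. Moreover
$\int G^2\hat\rho\,d\zeta\le CN$. For the other field we use Sobolev's
inequality,
\[
\int\sup_z\|\psi_Q(x)\xi\|^2d\zeta\le\la\xi,\Tt\xi\ra .
\]
We estimate $\la\xi,W\Psi\ra$ according to the number of fields $\psi_Q$. Each
bound holds also for $W_\inn$, and adjoint terms are treated in the same way.

\emph{Four fields $\psi_Q$.} We have
$\tilde w\ge-(w_0-\uw)\ge-C\eps(1+p^2)$, so this term is at least $-C\eps\Tt$.
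By Lemma \ref{pot}(b),(c), with $\beta\varrho^2=8\Lambda N$, we have
$|\tilde w|\le L\eps(1+T)$. So the term is bounded in modulus by
$L\eps\Tt\Nn/N$.

\emph{Three fields $\psi_Q$.} The matrix element is at most
\begin{multline*}
g\iint|\tilde w|\,\|\psi_Q(x')\psi_Q(x)\xi\|\,\rho(x')^{1/2}\,
\|\psi_Q(x)\Psi\|\\
\le C\eps N^{-1/2}\|(\Tt\Nn)^{1/2}\xi\|\,\|\Nn^{1/2}\Psi\| .
\end{multline*}
Here we integrated over $z'$ first, and then used the Schwarz inequality.

\emph{Two fields $\psi_Q$ at the same point.} The term is
$g\int\psi_Q^*{\mathcal V}\psi_Q$, where
\[
{\mathcal V}(x)=\int\tilde w(x,x')\psi_P^*(x')\psi_P(x')dx'
=\sum_{m,\,l\ne0}a_{ml}(x)c_m^*c_{m+l}.
\]
We have $\|{\mathcal V}(x)\|\le C\eps N$, so the term is bounded by
$C\eps\Nn$. Also $|a_{ml}|\le C\eps\omega_{|l|}/|l|$. By (\ref{hop}), the
matrix element is thus at most
$C\eps N^{-3/4}\|\Nn^{1/2}\xi\|\,\|\Nn^{1/2}\Rr\Psi\|$.

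\emph{One field $\psi_Q$.} In $g\int\psi_Q^*{\mathcal V}\psi_P$ we commute
${\mathcal V}$ to the right. Functions $a_{ml}$ with different $l$ are
orthogonal in $L^2(\rho\,dx)$. By (\ref{ring}), their squared norms are at
most $C\eps^2N|l|^{-3}$. So (\ref{hop}) bounds the reordered term by
\[
g\|\Nn^{1/2}\xi\|\Big(\int\rho\,\|{\mathcal V}\Psi\|^2\Big)^{1/2}
\le C\eps N^{-1/2}\|\Nn^{1/2}\xi\|\,\|\Rr\Psi\| .
\]
By (\ref{Rbound}), this form is at most $C\eps^{1/2}(1+\Tt+\Ee)$.

The commutator is a one-body operator $Q{\mathcal X}P$ that conserves $L_z$.
The intermediate orbital $u_k$ contributes at most
$Cg\eps\omega_{|k-m|}/|k-m|$ to $\|{\mathcal X}u_m\|$. The matrix element is
therefore at most $L\eps N^{-1/2}\|\Nn^{1/2}\xi\|\,\|\Psi\|$. In $W-W_\inn$,
either $m\ge n$, which concerns $R$ electrons, or $m<n\le k$. In the second
case, the sum over $k$ is at most $Lg\eps\min\{1,N/(n-m)^2\}$. So for
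$W-W_\inn$ the factor $L\eps N^{-1/2}$ improves to
$L\eps N^{-1}(R+N^{1/2})^{1/2}$.

\emph{Two fields $\psi_Q$ at different points.} We bound both fields $\psi_P$
in norm, and integrate over $z$ and $z'$ first. The result is
\begin{equation}\label{pair}
Cg\eps\Big(\iint G^2\hat\rho\,\hat\rho'\Big)^{1/2}\|\xi\|_+\|\Psi\|_+
\le C\eps\|\xi\|_+\|\Psi\|_+ .
\end{equation}

This completes (a). It also proves (b), except for the last type of term when
$K<N$. For that case let $I=[n,N+K)$. If one of the two fields $\psi_P$ is
restricted to the $u_m$ with $m\in I$, the corresponding $\hat\rho$ has
integral at most $CK$. So (\ref{pair}) gains the required factor
$(K/N)^{1/2}$.

Otherwise, we exchange creation and annihilation operators for the inner
$u_m$, and put the term in normal order. The contraction is a one-body operator
on outer states in the range of $Q$, with norm at most $L\eps/N$. All modes in
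the remaining quartic term are sparsely occupied: their total occupation in
$\Psi$ is at most $2\Nn$. By the Schwarz inequality, its matrix element is at
most $C\|\xi\|_+\|(1+\Nn)^3\Psi\|_+$ times the Hilbert--Schmidt norm of its
kernel. In this norm we may put the weight $(1+p^2)^{-1/2}$ on one variable
that belongs to a field $\psi_Q$.

In $W-W_\inn$, one of the two points carries an outer state. We put the weight
there. Let $m$ and $m+l$ be the angular momenta of the $P$ and $Q$ states at
that point. One of them is at least $n$, and the annihilated one is less than
$N+K$. This leaves at most $2K+2|l|$ values of $m$. We sum freely over the
states at the other point, and use Bessel's inequality and (\ref{ring}). The
squared Hilbert--Schmidt norm is at most
\[
Cg^2\eps^2N\sum_{l\ne0}(K+|l|)|l|^{-3}\le C\eps^2K/N .
\]
This proves (b).

For (c), use $1-\chi_i\chi_j\le(1-\chi_i)+(1-\chi_j)$. Lemma \ref{pot}(b)
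gives the one-particle bound for $Y_-$. We insert $P+Q$ in it. Since
$\|(1-\chi)\phi_m\|\le e^{-cN}$ for $m\le\Lambda N/2$, and
$\eps\le\bar t_m/\ln(\Lambda/2)$ otherwise, the bound in terms of $\Ee$
follows.

Finally, let $f$ be a one-particle state with $L_z<N$. If $f=\Pi_0f$, then
\[
\la f,(1-\chi)(w-\uw)f\ra\le C\eps e^{-cN}\la f,(1+p^2)f\ra .
\]
If $f=\Pi_>f$, note that the angular kinetic energy $(\beta r/2-L_z/r)^2$ is
at least $c\beta N$ where $\chi=0$. With $w^2\le4\eps^2(T+\beta)$ we get
\[
\la f,(1-\chi)wf\ra\le\|(1-\chi)f\|\,\|wf\|
\le C\eps(\beta N)^{-1/2}\la f,Tf\ra ,
\]
and $\eps(\beta N)^{-1/2}=o(\eps/N)$. Both bounds are uniform in $x'$, so they
hold also with $w_0$ in place of $w$. Summing over the electrons completes the
proof.
\end{proof}

\end{document}
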